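\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clv}{\mathcal{V}}
\newcommand{\clx}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Definition}[Theorem]{\sc Definition}

\begin{document}

\title{Jordan Blocks of Tensor Products of Hilbert Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

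\begin{abstract}
Sarkar showed that the doubly commuting quotient modules of $H^2(\D^n)$ are tensor products. Barik, Jain and Panja extended this to tensor products of admissible modules, that is, modules whose hereditary polynomials are weak* dense. We allow vector coefficients and require double commutativity only for the non-adjacent pairs of a graph. For reproducing kernel Hilbert modules we prove that all such quotient modules factor over the cliques if and only if the graph is chordal and every factor occurring in a non-adjacent pair is admissible. In the scalar theorem we show that one factor need only be standard, meaning that it has no two orthogonal nonzero quotient modules. Two such factors cannot be allowed: we construct two standard reproducing kernel Hilbert modules on the disc whose tensor product has a doubly commuting quotient module that is not a tensor product.
\end{abstract}

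\maketitle

\section{Introduction}

Throughout, Hilbert spaces are complex and separable, $\D$ is the open unit disc, and $P_{\mathcal M}$ is the orthogonal projection onto $\mathcal M$. A \textit{Hilbert module} is a nonzero Hilbert space with a commuting family of bounded operators, called its coordinates. We write $M_p$ for the polynomial $p$ in the coordinates. A closed subspace is a \textit{submodule} if it is invariant under all $M_p$, and a \textit{quotient module} if it is invariant under all $M_p^*$. By a \textit{kernel module} we mean a reproducing kernel Hilbert space of holomorphic functions on a domain in some $\C^d$ which contains the constants and on which the coordinates are the (bounded) multiplications by $z_1,\dots,z_d$.

Fix Hilbert modules $\clh_1,\dots,\clh_n$ and a Hilbert space $\cle$. Put $V=\{1,\dots,n\}$, $\clh_A=\bigotimes_{i\in A}\clh_i$ for $A\subseteq V$, and $\clh=\clh_V$. On $\clh\otimes\cle$, let $\clb_A=B(\clh_A)\otimes I$, and let $\cla_A\subseteq\clb_A$ be the unital algebra generated by the coordinates of the $\clh_i$, $i\in A$. We abbreviate $\{i\}$ to $i$. For a quotient module $\clq$ of $\clh\otimes\cle$, the compression
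\[a\mapsto C_a=P_\clq a|_\clq\]
is multiplicative on $\cla_V$. We say that $\clq$ \textit{doubly commutes at} $(i,j)$ if $C_a^*C_b=C_bC_a^*$ for all $a\in\cla_i$ and $b\in\cla_j$. It suffices to check this on coordinates. If it holds for all $i\ne j$, then $\clq$ is \textit{doubly commuting}.

Izuchi, Nakazi and Seto \cite{INS} for $n=2$, and Sarkar \cite[Theorem 3.2]{S} for all $n$, proved that the doubly commuting quotient modules of $H^2(\D^n)$ are exactly the products
\begin{equation}\label{tp}
\clq_1\otimes\cdots\otimes\clq_n
\end{equation}
of quotient modules of the factors. The proper ones are called the Jordan blocks of $H^2(\D^n)$. Later work rests on two conditions on a factor.

\begin{Definition}
For a Hilbert module $\mathcal K$, let $\cln(\mathcal K)$ be the weak* closed span of the operators $M_pM_q^*$. The module is admissible if $\cln(\mathcal K)=B(\mathcal K)$. It is standard if no two of its nonzero quotient modules are orthogonal.
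\end{Definition}

Vectors $f,f'$ in orthogonal quotient modules satisfy $\langle Xf',f\rangle=0$ for all $X\in\cln(\mathcal K)$. Hence admissible modules are standard.

Chattopadhyay, Das and Sarkar \cite{CDS} introduced standard modules. For standard kernel modules on $\D$ they obtained \eqref{tp} under an additional hypothesis on $\clq$: for each $k$, the $(M_{z_k},\dots,M_{z_n})$-invariant subspace generated by $\clq$ must reduce these operators. They verified this hypothesis when the reciprocals of the kernels are polynomials. Bhattacharjee and Sarkar \cite{BS} treated kernels with a $1/K$-calculus. They also gave vector-valued weighted Bergman models in terms of commuting projections, extending the Hardy space models of \cite{BNS}. Dan and Guo \cite{DG} treated the Hardy module in infinitely many variables. The closest result to ours is due to Barik, Jain and Panja \cite{BJP}. They introduced admissibility (for the operator $M_z^*$) and proved \eqref{tp} when every $\clh_i$ is an admissible module with one coordinate. They also posed the general question of when \eqref{tp} holds.

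We relax both the hypothesis on the factors and the double commutativity itself. For the latter we use a simple graph $G$ on $V$. A \textit{clique} is a set of mutually adjacent vertices, and $G$ is \textit{chordal} if it has no induced cycle of length at least four. For $L\subseteq V$, an \textit{$L$-projection} is the projection onto $\clr\otimes\clh_{V\setminus L}$ for some quotient module $\clr$ of $\clh_L\otimes\cle$. Equivalently, it is a projection onto a quotient module that commutes with $\clb_{V\setminus L}$.

\begin{Definition}
A quotient module $\clq$ of $\clh\otimes\cle$ is $G$-commuting if it doubly commutes at every pair of distinct non-adjacent vertices. It factors over $G$ if
\[P_\clq=p_1p_2\cdots p_r,\]
where each $p_k$ is an $L_k$-projection for some clique $L_k$ and commutes with $p_1\cdots p_{k-1}$.
\end{Definition}

When $G$ has no edges and $\cle=\C$, these two notions reduce to double commutativity and to \eqref{tp}. We prove the following.

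\begin{enumerate}
\item For kernel modules, the two notions agree for every $\cle$ if and only if $G$ is chordal and $\clh_i$ is admissible whenever $i$ has a non-neighbour (Theorem \ref{main}).
\item We classify the doubly commuting quotient modules when one factor is arbitrary and the others are admissible (Theorem \ref{arb}). Apart from a trivial case, \eqref{tp} then holds exactly when the remaining factor is standard (Corollary \ref{scalar}).
\item Since standardness is necessary, the natural conjecture is that \eqref{tp} holds for all standard kernel modules. We disprove it on the bidisc (Theorem \ref{counter}). Thus the additional hypothesis of \cite{CDS} cannot be removed.
\end{enumerate}
The first two results each contain the tensor product theorems of \cite{S} and \cite{BJP}.

The graph formulation is modelled on the Hammersley--Clifford theorem and its quantum versions \cite{LP,BP}; chordal graphs appear in that setting in \cite{LZ}. No result from those papers is used.

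Section 2 converts double commutativity into an identity between projections. Section 3 contains the classification theorems, and Section 4 the counterexample. Section 5 gives the consequences for submodules.

\section{Preparatory results}

For a projection $p$ on $\clh\otimes\cle$ and $A\subseteq V$, put
\[p^A=\bigvee\{upu^*: u\in\clb_A\text{ unitary}\}.\]
This is the projection onto the closed span of $\clb_A\ran p$, and it is the least projection above $p$ that commutes with $\clb_A$.

\begin{Lemma}\label{hull}
Let $p$ be a projection and $A,B\subseteq V$.
\begin{enumerate}
\item[(a)] $(p^A)^B=p^{A\cup B}$.
\item[(b)] If $\ran p$ is a quotient module, then $p^A$ is a $(V\setminus A)$-projection.
\item[(c)] If a projection $q$ commutes with $p$ and $\clb_A$, then it commutes with $p^A$, and $(qp)^A=qp^A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The projection $(p^A)^B$ commutes with $\clb_B$ and $\clb_{A\setminus B}$, hence with $\clb_{A\cup B}$. It lies between $p$ and $p^{A\cup B}$, which gives (a). For (b), the adjoint of a coordinate either belongs to $\clb_A$ or commutes with it. For (c), $q$ commutes with each $upu^*$, and $\clb_A\ran(qp)=q\clb_A\ran p$.
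\end{proof}

From now on $P=P_\clq$ for the quotient module $\clq$ under discussion. If $a\in\cla_A$, $b$ commutes with $\clb_A$, and $C_b=Pb|_\clq$, then
\begin{equation}\label{comm}
C_bC_a^*-C_a^*C_b=Pa^*(I-P)b|_\clq .
\end{equation}
As in \cite{BJP}, admissibility serves to pass from hereditary polynomials to all operators.

\begin{Lemma}\label{key}
Suppose that $\clh_i$ is admissible for all $i\in A$. If $b$ commutes with $\clb_A$ and $C_b$ commutes with $C_a^*$ for all $a\in\cla_A$, then
\[P^AbP=PbP.\]
\end{Lemma}

\begin{proof}
For $a,a'\in\cla_A$ we have $Pa'=Pa'P$, so \eqref{comm} gives $Pa'a^*(I-P)bP=0$. The operators $a'a^*$ span a weak* dense subspace of $\clb_A$, because the tensor product of operators is separately weak* continuous. Hence $PX(I-P)bP=0$ for all $X\in\clb_A$. This says that $P^A(I-P)bP=0$.
\end{proof}

\begin{Proposition}\label{split}
Let $A,B\subseteq V$ be disjoint.
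\begin{enumerate}
\item[(a)] Suppose $P=pq$, where the projections $p$ and $q$ commute with $\clb_A$ and $\clb_B$ respectively. Then $P=P^AP^B$, and $\clq$ doubly commutes at every pair in $A\times B$.
\item[(b)] If $\clq$ doubly commutes at every pair in $A\times B$, and $\clh_i$ is admissible for $i\in A\cup B$, then $P=P^AP^B=P^BP^A$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Since $pq$ is self-adjoint, $p$ and $q$ commute. Thus $P\le P^A\le p$ and $P\le P^B\le q$, so $P^AP^B=P^ApqP^B=P$. For $a\in\cla_A$ and $b\in\cla_B$ we have $aP=paP$ and $bP=qbP$. As $p(I-P)q=0$, the right side of \eqref{comm} vanishes.

(b) For $b,b'\in\cla_B$, Lemma \ref{key} gives
\[(P^A-P)bb'^*P=(P^A-P)bPb'^*P=0.\]
By weak* density, $(P^A-P)YP=0$ for all $Y\in\clb_B$. Hence $(P^A-P)P^B=0$, that is, $P^AP^B=P$. Now take adjoints.
\end{proof}

Many admissible modules with one coordinate are given in \cite{BJP}. The next criterion supplies factors in several variables. It applies to the kernels $(1-\langle z,w\rangle)^{-t}$, $t>0$, and thus to the Drury--Arveson, Hardy and Bergman modules of the ball.

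\begin{Lemma}
Let $\mathcal K$ be a kernel module in which the polynomials are dense. If its kernel is $K(z,w)=\exp\sum_j\psi_j(z)\overline{\psi_j(w)}$ with polynomials $\psi_j$, then $\mathcal K$ is admissible.
\end{Lemma}

\begin{proof}
Write $k_w=K(\cdot,w)$, and call $\langle Xk_w,k_z\rangle$ the \textit{symbol} of an operator $X$. The symbol determines $X$. Let $\Psi_N(X)=\sum_{j\le N}M_{\psi_j}XM_{\psi_j}^*$ and $X_N=e^{-\Psi_N}(I)\in\cln(\mathcal K)$. The symbol of $X_N$ is $\exp\sum_{j>N}\psi_j(z)\overline{\psi_j(w)}$. By the Schur product theorem, $0\le X_N\le I$. The symbols tend to $1$, so $X_N\to\langle\cdot,1\rangle1$ weak*. Therefore $\cln(\mathcal K)$ contains $\langle\cdot,q\rangle p$ for all polynomials $p,q$, and these operators have weak* dense span.
\end{proof}

\section{Quotient modules}

One implication needs no hypothesis on the graph or the modules.

\begin{Proposition}\label{easy}
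If $\clq$ factors over $G$, then $P=P^iP^j$ for all distinct non-adjacent $i,j$, and $\clq$ is $G$-commuting.
\end{Proposition}

\begin{proof}
We use induction on the number $r$ of factors, the empty product being trivial. Put $q=p_1\cdots p_{r-1}$, so that $q=q^iq^j$. The clique $L_r$ omits one of the two vertices, say $i$. Then $p_r$ commutes with $q$ and $\clb_i$, hence with $q^i$. Apply Proposition \ref{split}(a) to $P=(p_rq^i)q^j$.
\end{proof}

The converse fails in the presence of an induced cycle.

\begin{Proposition}\label{cycle}
Let $\clh_1,\dots,\clh_n$ be kernel modules, and suppose that $G$ has an induced cycle of length $r\ge4$. Then there are a $G$-commuting quotient module $\clq$ of $\clh\otimes\C^{2r}$ and a vector $h\notin\clq$ such that $P^{V\setminus L}h=h$ for every clique $L$. In particular, $\clq$ does not factor over $G$.
\end{Proposition}

\begin{proof}
Label the cycle $1,\dots,r$. After translating the coordinates, each domain contains $0$. In $\clh_i$, orthonormalize the vectors representing $f\mapsto f(0)$ and $f\mapsto\partial_1f(0)$. This gives $e_i,e_i'$ with $a^*e_i=0$ and $a^*e_i'\in\C e_i$ for every coordinate $a$ of $\clh_i$. Let $\omega=e_1\otimes\cdots\otimes e_n$, and let $\omega_i$ be the same tensor with $e_i'$ in place of $e_i$.

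Define a real symmetric matrix $\Gamma$ on $\C^r$ by
\[(\Gamma c)_k=\frac{c_{k-1}+2c_k+c_{k+1}}{2+2\cos(\pi/r)},\qquad c_0=-c_r,\quad c_{r+1}=-c_1.\]
Its eigenvectors are $(\zeta^k)_k$ with $\zeta^r=-1$. Hence $0\le\Gamma\le I$, and $\ker(I-\Gamma)$ is spanned by $(\cos(k\pi/r))_k$ and $(\sin(k\pi/r))_k$. So any two distinct entries of a vector in $\ker(I-\Gamma)$ can be prescribed, and they determine the vector.

Let $\delta_k$ be the usual basis of $\C^r$. Define an isometry $U:\C^r\to\clh\otimes(\C^r\oplus\C^r)$ by
\[Uc=\sum_{k=1}^r(\Gamma^{1/2}c)_k\,\omega_k\otimes(\delta_k,0)+\omega\otimes(0,(I-\Gamma)^{1/2}c).\]
Put $v_k=\omega\otimes(\delta_k,0)$, $u_k=U\Gamma^{1/2}\delta_k$, and
\[\clq=\operatorname{span}\{v_1,\dots,v_r\}\oplus\ran U.\]
For a coordinate $a$ of $\clh_i$, the operator $a^*|_\clq$ is a multiple of $\langle\cdot,u_i\rangle v_i$ if $i\le r$, and is zero if $i>r$. Thus $\clq$ is a quotient module. For distinct non-adjacent $i,j\le r$ we have $\langle v_i,v_j\rangle=0$ and $\langle u_j,u_i\rangle=\Gamma_{ij}=0$. Hence $C_bC_a^*=0=C_a^*C_b$ for the corresponding coordinates, and $\clq$ is $G$-commuting.

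Let $h=\omega_1\otimes(\delta_1,0)$. If $h\in\clq$, comparison of components gives $\delta_1\in\ker(I-\Gamma)$, which is impossible. Now let $L$ be a clique. If $1\notin L$, then $h\in\clb_1v_1\subseteq\ran P^{V\setminus L}$. If $1\in L$, then $L\cap\{1,\dots,r\}\subseteq\{1,j\}$ for some $2\le j\le r$. Choose $c\in\ker(I-\Gamma)$ with $c_1=1$ and $c_j=0$. Projecting onto $\C e_k$ in each factor $k\notin L$ sends $Uc$ to $h$, so again $h\in\ran P^{V\setminus L}$.

In a factorization over $G$ we would have $p_k\ge P$, hence $p_k\ge P^{V\setminus L_k}$, for every $k$. This would give $Ph=h$.
\end{proof}

\begin{Theorem}\label{main}
Let $\clh_1,\dots,\clh_n$ be kernel modules and $G$ a graph on $V$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every Hilbert space $\cle$, a quotient module of $\clh\otimes\cle$ is $G$-commuting if and only if it factors over $G$.
\item[(ii)] $G$ is chordal, and $\clh_i$ is admissible for every vertex $i$ that is not adjacent to all the others.
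\end{enumerate}
The implication {\rm(ii)}$\Rightarrow${\rm(i)} holds for arbitrary Hilbert modules.
\end{Theorem}

\begin{proof}
Assume (ii), and let $\clq$ be $G$-commuting. By Proposition \ref{easy} we need only factor $\clq$. We use induction on $n$. If $G$ is complete, then $P$ is itself a $V$-projection.

Otherwise we use Dirac's theorem \cite{Di} that every finite chordal graph has a vertex whose neighbours form a clique. Label this vertex $n$, let $L$ be the clique consisting of $n$ and its neighbours, and put $B=V\setminus L\ne\emptyset$. By Proposition \ref{split}(b),
\[P=P^nP^B=P^BP^n.\]
Here $P^B$ is an $L$-projection, and $P^n$ projects onto $\clq'\otimes\clh_n$ for a quotient module $\clq'$ of $\clh_{V\setminus\{n\}}\otimes\cle$.

Let $i,j<n$ be distinct and non-adjacent. One of them, say $j$, lies in $B$, and so is adjacent to neither $i$ nor $n$. Proposition \ref{split}(b) gives $P=P^{\{i,n\}}P^j$ with commuting factors. By Lemma \ref{hull},
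\[P^n=P^{\{i,n\}}P^{\{j,n\}}.\]
By Proposition \ref{split}(a), $\clq'$ doubly commutes at $(i,j)$. Condition (ii) persists when the vertex $n$ is deleted, so $\clq'$ factors over the smaller graph. Appending $P^B$ gives a factorization of $\clq$.

Now assume (i). By Proposition \ref{cycle}, $G$ is chordal. Suppose that $1$ and $2$ are non-adjacent and that $\clh_1$ is not admissible. By the Hahn--Banach theorem there are $f,f'\in\clh_1\otimes\ell^2$ such that the functional $X\mapsto\langle(X\otimes I)f,f'\rangle$ is nonzero but vanishes on $\cln(\clh_1)$. The quotient modules $\clf,\clf'$ generated by $f,f'$ are therefore orthogonal. Let $\clr\subsetneq\clh_2$ be the span of one kernel function, and put
\[\clq=\big[(\clf\otimes\clh_2)\oplus(\clf'\otimes\clr)\big]\otimes\clh_{V\setminus\{1,2\}}.\]
This is an orthogonal sum of two doubly commuting quotient modules, so it is doubly commuting. By (i) and Proposition \ref{easy}, $P=P^1P^2$.

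Take nonzero $h\in\clh_2\ominus\clr$ and $e\in\clh_{V\setminus\{1,2\}}$, and set $v=f'\otimes h\otimes e$. Then $Pv=0$ and $P^2v=v$, so $P^1v=0$. But $(X\otimes I)f\otimes h\otimes e\in\ran P^1$ for all $X\in B(\clh_1)$. Hence the functional above is zero, a contradiction.
\end{proof}

Next we let the coefficient space be an arbitrary Hilbert module $\clh_0$. Double commutativity now refers to all pairs from $\{0,1,\dots,n\}$.

\begin{Theorem}\label{arb}
Let $\clh_1,\dots,\clh_n$ be admissible and let $\clh_0$ be any Hilbert module. A closed subspace $\clq$ of $\clh\otimes\clh_0$ is a doubly commuting quotient module if and only if
\[\clq=\ran(p_1\cdots p_n),\]
where $\clr$ is a quotient module of $\clh_0$, each $p_i$ is an $\{i\}$-projection on $\clh\otimes\clr$, and the $p_i$ commute with one another and with all operators $I\otimes P_\clr M_q|_\clr$.
\end{Theorem}

\begin{proof}
For $b=I\otimes M_q$ write $\tilde b=I\otimes P_\clr M_q|_\clr$. Suppose $\clq$ has the stated form. By Proposition \ref{easy}, it doubly commutes at all pairs in $V$. It reduces each $\tilde b$, so it is $b^*$-invariant, and $C_b=\tilde b|_\clq$ commutes with $a^*|_\clq$ for $a\in\cla_V$.

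Conversely, let $\clq$ be a doubly commuting quotient module. Write $P^V=I\otimes P_\clr$. Each $b^*$ commutes with $\clb_V$ and preserves $\clq$, so $\clr$ is a quotient module. Lemma \ref{key} with $A=V$ shows that $\tilde b\clq\subseteq\clq$. Thus $\clq$ reduces $\tilde b$, and so does the range of
\[p_i:=P^{V\setminus\{i\}}\le P^V.\]
Proposition \ref{split}(b) gives $P=p_iP^i=P^ip_i$. By Lemma \ref{hull}, $p_i$ commutes with $(P^i)^{V\setminus\{i,j\}}=p_j$ for $j\neq i$, and
\[P^{\{1,\dots,i-1\}}=p_iP^{\{1,\dots,i\}}.\]
Iterating gives $P=p_1\cdots p_nP^V=p_1\cdots p_n$.
\end{proof}

\begin{Corollary}\label{scalar}
Let $\clh_1,\dots,\clh_n$ be admissible. If $\clh_0$ is standard, the doubly commuting quotient modules of $\clh\otimes\clh_0$ are exactly the products $\clq_1\otimes\cdots\otimes\clq_n\otimes\clq_0$ of quotient modules. The converse holds provided that one of $\clh_1,\dots,\clh_n$ has a nonzero proper quotient module.
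\end{Corollary}

\begin{proof}
Let $\clh_0$ be standard and take $\clr\neq\{0\}$ in Theorem \ref{arb}. A subspace of $\clr$ reducing all $P_\clr M_q|_\clr$ and its complement in $\clr$ are orthogonal quotient modules, so one of them is zero. These operators therefore generate $B(\clr)$ as a von Neumann algebra. Hence $p_i=P_{\clq_i}\otimes I$, and we take $\clq_0=\clr$.

Conversely, let $\clf\perp\clf'$ be nonzero quotient modules of $\clh_0$, and let $\clr_1$ be a nonzero proper quotient module of, say, $\clh_1$. Then $(\clh_1\otimes\clf)\oplus(\clr_1\otimes\clf')$, tensored with the other factors, is doubly commuting and is not a product.
\end{proof}

The corollary also covers the infinite tensor product of admissible modules $\clh_1,\clh_2,\dots$ along a sequence of unit vectors, which includes the Hardy module of \cite{DG}. Indeed, each tail product is admissible. So a nonzero doubly commuting $\clq$ equals $\clq_1\otimes\cdots\otimes\clq_m\otimes\clr_m$ for every $m$, with $\clq_i$ independent of $m$. The projections $I\otimes P_{\clr_m}$ increase to a nonzero projection commuting with every $B(\clh_i)$, hence to $I$. Thus $P$ is the strong limit of $P_{\clq_1}\otimes\cdots\otimes P_{\clq_m}\otimes I$.

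\section{Standard modules}

We now show that Corollary \ref{scalar} cannot accommodate a second factor that is merely standard. For abstract modules this is visible in \cite{BJP}: let the backward shift act on $H^2(\D)$ and consider $\theta H^2(\D^2)$ for a suitable inner function $\theta$. That module is not a kernel module, so the example does not decide the question in the setting of \cite{CDS}.

\begin{Theorem}\label{counter}
There are standard kernel modules $\clh_1,\clh_2$ on $\D$ such that $\clh_1\otimes\clh_2$ has a doubly commuting quotient module which is not a tensor product of subspaces. In each $\clh_i$ the polynomials are dense, the kernel has no zeros and satisfies $K(\cdot,0)=1$, and $M_z$ is essentially unitary with spectrum $\overline\D$.
\end{Theorem}

The construction starts from two mutually orthogonal spaces of matrices without elements of rank one. Phenomena of this kind are studied by Davidson, Marcoux and Radjavi \cite{DMR}; we give an explicit pair suited to our purpose. Write $(A,B)=\sum_{k,l}A_{kl}B_{kl}$.

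\begin{Lemma}\label{mat}
There are self-adjoint subspaces $\clv_1,\clv_2$ of $M_4(\C)$, both containing $I$, such that
\begin{enumerate}
\item[(a)] $(A,B)=\frac14\tr A\,\tr B$ for $A\in\clv_1$ and $B\in\clv_2$;
\item[(b)] for $i=1,2$, if row vectors $\lambda,\mu$ satisfy $\lambda A\mu^*=0$ for all $A\in\clv_i$, then $\lambda=0$ or $\mu=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $D=\operatorname{diag}(-3,-1,1,3)$. Let $\clx_1$ consist of the symmetric matrices $A$ with diagonal in $\C D$ and $A_{12}+A_{23}+A_{34}=0$. Let $\clx_2$ be the annihilator of $\C I+\clx_1$. Thus $B\in\clx_2$ exactly when
\[B+B^T=tJ+\Lambda,\]
where $t\in\C$, $J$ has entries $1$ for $|k-l|=1$ and $0$ elsewhere, and $\Lambda$ is diagonal with $\tr\Lambda=\tr(\Lambda D)=0$.

Both spaces are closed under transposition and spanned by real matrices. So $M_4(\C)=\C I\oplus\clx_1\oplus\clx_2$ orthogonally, and the spaces $\clv_i=\C I+\clx_i$ are self-adjoint and satisfy (a). Their annihilators are $\clx_2$ and $\clx_1$. For (b) we must show that these contain no matrix of rank one.

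A rank one element of $\clx_1$ can be scaled to $vv^T$ with $v_k^2=D_{kk}$. Then $v_1v_2$ and $v_3v_4$ are real while $(v_2v_3)^2=-1$, so the three products cannot sum to zero.

If $B\in\clx_2$ has rank one, then $tJ+\Lambda$ has rank at most two. It has a $3\times3$ minor equal to $t^3$, so $t=0$. Then $\Lambda$ has at most two nonzero entries, and the trace conditions force $\Lambda=0$. Hence $B$ is antisymmetric and has even rank, a contradiction.
\end{proof}

Until the proof of Theorem \ref{counter}, fix $\clv\in\{\clv_1,\clv_2\}$. Choose a periodic sequence $(W_m)_{m\ge2}$ of positive definite matrices that spans $\clv$, with $(W_m)_{11}=1$. For $z,w\in\D$ put
\[x=1-z,\quad y=1-\bar w,\quad s=|x|+|y|,\quad u=\frac1{xy},\quad\kappa=\frac1{1-z\bar w}.\]
Using principal powers, define
\[g(z)=(1,\gamma x^{9/8},\gamma x^{10/8},\gamma x^{11/8}),\qquad\sigma_1=1,\qquad\sigma_m=g(z)W_mg(w)^*\quad(m\ge2).\]
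We fix $\gamma>0$ so small that
\begin{equation}\label{sig}
|\sigma_m-1|\le s/100\qquad(m\ge1).
\end{equation}
Let $(\varepsilon_m)_{m\ge2}$ be non-increasing with $0<\varepsilon_m\le2^{-m}$; it will be chosen below. Put $c_1=200$ and $c_m=\varepsilon_mc_{m-1}$. Let $\mathcal K$ be the space of functions
\begin{equation}\label{exp}
f=h+\frac{\alpha}{x}+\sum_{m\ge2}x^{-m}gv_m\qquad(h\in H^2(\D),\ \alpha\in\C,\ v_m\in\C^4)
\end{equation}
for which
\[\|f\|^2:=\|h\|^2+\frac{|\alpha|^2}{c_1}+\sum_{m\ge2}\frac{\langle W_m^{-1}v_m,v_m\rangle}{c_m}<\infty.\]
Put $\clf_1=H^2(\D)+\C x^{-1}$ and $\clf_m=x^{-m}g\,\C^4$ for $m\ge2$. Let $E_d$ denote the projection onto $\clf_1\oplus\cdots\oplus\clf_d$.

\begin{Lemma}\label{space}
The expansion \eqref{exp} is unique, and $\mathcal K$ is a kernel module. The symbol of $E_d$ is
\[K_d=\kappa+\sum_{m=1}^dc_mu^m\sigma_m.\]
There is a constant $\rho$, independent of $(\varepsilon_m)$, with $\|M_z\|\le\rho$ and $\|M_x(I-E_d)\|^2\le\rho\,\varepsilon_{d+1}$ for $d\ge1$. The operator $M_z$ is essentially unitary with spectrum $\overline\D$.
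\end{Lemma}

\begin{proof}
We have $\|v_m\|\le C2^{-m^2/4}\|f\|$. So the series converges locally uniformly, point evaluations are bounded, and $f-h=\Phi(x^{-1/8})$ for an entire function $\Phi$ of order zero. The exponents in $\Phi$ are $8$ and $8m,8m-9,8m-10,8m-11$ for $m\ge2$. They are distinct and at least $5$.

If $f=0$, then $|\Phi(t)|=|h(1-t^{-8})|\le\|h\|t^4$ for $t\ge1$. Thus the entire function $t^{-5}\Phi(t)$ tends to zero along the positive axis. By the Phragm\'en--Lindel\"of principle, an entire function of order less than $1/2$ that is bounded on a ray is constant. Hence $\Phi=0$, which proves uniqueness.

The formula for $K_d$ follows by adding the kernels of the orthogonal summands. Multiplication by $x$ maps $\clf_1$ boundedly into $H^2(\D)$. For $m\ge2$ it maps $\clf_m$ into $\clf_{m-1}$ with norm at most $C\varepsilon_m^{1/2}$, where $C$ depends only on $\gamma$ and $(W_m)$. This gives the two estimates.

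It also shows that $M_z$ is a compact perturbation of the direct sum of the shift on $H^2(\D)$ and the identity on $\mathcal K\ominus H^2(\D)$. The compression of $M_x$ to the latter space is a block weighted shift with weights tending to zero, hence quasinilpotent. So the spectrum of $M_z$ lies in $\overline\D$. It contains $\D$ because the kernel functions are eigenvectors of $M_z^*$.
\end{proof}

We regard $K_d$ as a holomorphic function of $(z,\bar w)\in\D^2$. The next lemma lets us add a term to it without creating zeros.

\begin{Lemma}\label{zero}
If $\inf|K_d|>0$, there is $t_0>0$ such that $\inf|K_d+tu^{d+1}\sigma_{d+1}|>0$ for all $t\in[0,t_0]$.
\end{Lemma}

\begin{proof}
On a set $|u|\le R$ the added term is uniformly small for small $t$. It is therefore enough to find $R$ such that the modulus is at least $1/2$ whenever $|u|\ge R$ and $t\ge0$.

From $2\operatorname{Re}x>|x|^2$ we get $|\arg x|<\pi/2-|x|/2$, and likewise for $y$. Thus
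\begin{equation}\label{arg}
|\arg u|<\pi-s/2,\qquad 2|u|^{-1/2}\le s\le4.
\end{equation}
If $|\arg u|\le1/(d+1)$, then by \eqref{sig} each $u^m\sigma_m$ with $m\le d+1$ has positive real part. Since $\operatorname{Re}\kappa>1/2$, the required bound holds.

Suppose $|\arg u|>1/(d+1)$. The numbers $X=1/x$ and $Y=1/y$ have real part greater than $1/2$, and the angle between $Y$ and $\bar X$ is $|\arg u|$. Hence
\[|u/\kappa|=|X+Y-1|\ge|Y-\bar X|\ge\sin\Big(\frac1{d+1}\Big)\max(|X|,|Y|)\ge\frac1{(d+1)s}.\]
Write $K_d=c_du^d\tau$. If $d=1$, then $|\tau-1|=|\kappa|/(200|u|)\le s/100$. If $d\ge2$, then $\tau=\sigma_d+O(1/|u|)$, and $1/|u|\le\frac12s|u|^{-1/2}$. In either case $|\tau-1|\le s/50$ for large $|u|$. Now
\[K_d+tu^{d+1}\sigma_{d+1}=c_du^d\tau(1+\zeta),\qquad\zeta=\frac{tu\sigma_{d+1}}{c_d\tau}.\]
By \eqref{sig} and \eqref{arg}, either $\zeta=0$ or $|\arg\zeta|\le\pi-s/4$. So
\[|1+\zeta|\ge\sin(s/4)\ge s/8\ge|u|^{-1/2}/4.\]
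The modulus is therefore at least $c_d|u|^{d-1/2}/8$, which exceeds $1/2$ for large $|u|$.
\end{proof}

\begin{Lemma}\label{const}
The sequence $(\varepsilon_m)$ can be chosen so that $\langle\cdot,1\rangle1\in\cln(\mathcal K)$.
\end{Lemma}

\begin{proof}
We choose the sequence inductively so that each $K_d$ is bounded away from zero and has a holomorphic logarithm with bounded imaginary part. This holds for
\[K_1=\kappa\,\big(1+200(1/x+1/y-1)\big),\]
since both factors have real part greater than $1/2$.

Suppose it holds for $K_d$. Then $F=(xy)^d(1-z\bar w)K_d$ is bounded, and $F=\psi^k$ for some integer $k$ and some holomorphic $\psi$ with positive real part. For $\eta>0$, the function $F(\psi+\eta)^{-k}$ lies in the closure in $H^2(\D^2)$ of the polynomial multiples of $F$. These functions are bounded by $1$ and tend to $1$ pointwise, hence weakly, as $\eta\to0$. So there is a polynomial $q$ with
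\[\|qF-1\|_{H^2(\D^2)}<1/d.\]
Write $q\,(xy)^{d-1}(1-z\bar w)=\sum r_{ab}z^a\bar w^b$. With $t_0$ from Lemma \ref{zero}, choose $0<\varepsilon_{d+1}\le2^{-d-1}$, no larger than its predecessors, such that
\[c_d\varepsilon_{d+1}\le t_0,\qquad\varepsilon_{d+1}\sum|r_{ab}|\rho^{a+b+1}<1/d.\]
Then $\inf|K_{d+1}|>0$. Moreover, $K_{d+1}/K_d$ omits $(-\infty,0]$, since otherwise $K_d+tu^{d+1}\sigma_{d+1}$ would have a zero for some $t\in(0,c_{d+1}]$. Thus the induction continues.

In the resulting module consider, for each $d$ and the corresponding $r_{ab}$,
\[T_d=\sum r_{ab}M_z^aM_xM_x^*M_z^{*b}\in\cln(\mathcal K).\]
Insert $E_d+(I-E_d)$ between $M_x$ and $M_x^*$. The second part has norm less than $1/d$ by Lemma \ref{space}. The first part has symbol $qF$. The monomials are orthonormal in $\mathcal K$, so an operator whose symbol lies in $H^2(\D^2)$ has Hilbert--Schmidt norm equal to the norm of that symbol. Hence $\|T_d-\langle\cdot,1\rangle1\|<2/d$.
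\end{proof}

Fix such a sequence. The next proof uses the leading term argument familiar from Donoghue's weighted shift \cite{Do}.

\begin{Proposition}\label{std}
The module $\mathcal K$ is standard.
\end{Proposition}

\begin{proof}
Suppose that nonzero vectors $f,f'$ lie in orthogonal quotient modules. Then $\langle Tf',f\rangle=0$ for all $T\in\cln(\mathcal K)$. Put $\lambda=\langle\cdot,f\rangle$ and $\mu=\langle\cdot,f'\rangle$. By Lemma \ref{const} we may take $T=\langle\cdot,z^b\rangle z^a$, which gives $\lambda(z^a)\overline{\mu(z^b)}=0$ for all $a,b\ge0$. By symmetry, assume that $\mu$ vanishes on $H^2(\D)$.

For $m\in\mathbb Z$ define row vectors
\[\lambda_m=\lambda(x^{-m}g),\qquad\mu_m=\mu(x^{-m}g).\]
The entries of the $x^{-m}g$ belong to $\mathcal K$ and have dense span. Also $\mu_m=0$ for $m\le0$. Hence there is a least $j$ with $\mu_j\ne0$.

Take $T=M_x^aM_x^{*b}$ with $a,b\ge1$. Expand in an orthonormal basis consisting of a basis of $\clf_1$ and the entries of $c_m^{1/2}x^{-m}gW_m^{1/2}$, $m\ge2$. Since $x^b\clf_1\subseteq H^2(\D)$, we get
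\[\sum_{m\ge2}c_m\lambda_{m-a}W_m\mu_{m-b}^*=0.\]
Fix $i\in\mathbb Z$ and an integer $N_0>\max(i,j)$. For $N\ge N_0$, the choice $a=N-i$, $b=N-j$ gives
\begin{equation}\label{lead}
\lambda_iW_N\mu_j^*=-\sum_{k\ge1}\frac{c_{N+k}}{c_N}\lambda_{i+k}W_{N+k}\mu_{j+k}^*.
\end{equation}
For each $k\ge1$, the ratio $c_{N+k}/c_N=\varepsilon_{N+1}\cdots\varepsilon_{N+k}$ decreases to zero as $N\to\infty$. By Bessel's inequality, $\sum_{m\ge2}c_m(\|\lambda_m\|^2+\|\mu_m\|^2)<\infty$. Since $c_{N_0+k}\le(c_{i+k}c_{j+k})^{1/2}$ for large $k$, it follows that
\[\sum_{k\ge1}c_{N_0+k}\|\lambda_{i+k}\|\|\mu_{j+k}\|<\infty.\]
By dominated convergence, the right side of \eqref{lead} tends to zero. As $(W_N)$ is periodic and spans $\clv$, we obtain $\lambda_iA\mu_j^*=0$ for all $A\in\clv$. Lemma \ref{mat}(b) gives $\lambda_i=0$. Since $i$ was arbitrary, $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
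Let $\clh_1$ and $\clh_2$ be the modules constructed from $\clv_1$ and $\clv_2$. They are standard by Proposition \ref{std}. Objects belonging to the second are marked with a prime.

For $m\ge2$ and $\xi\in\C^4$ let $e_m(\xi)=c_mx^{-m}gW_m\xi$. For $f$ as in \eqref{exp} we have $\langle f,e_m(\xi)\rangle=\langle v_m,\xi\rangle$. Hence
\[M_x^*e_m(\xi)=e_{m+1}(\xi),\qquad\langle e_m(\xi),e_m(\eta)\rangle=c_m\langle W_m\xi,\eta\rangle.\]
With $\delta_k$ the usual basis of $\C^4$, put
\[\Omega_{ml}=\sum_{k=1}^4e_m(\delta_k)\otimes e_l'(\delta_k)\in\clf_m\otimes\clf_l'\qquad(m,l\ge2).\]
Let $\clq$ be the closed span of these mutually orthogonal vectors. It is a quotient module, because
\[(M_x^*\otimes I)\Omega_{ml}=\Omega_{m+1,l},\qquad(I\otimes M_x^*)\Omega_{ml}=\Omega_{m,l+1}.\]
By Lemma \ref{mat}(a),
\[\|\Omega_{ml}\|^2=c_mc_l'(W_m,W_l')=\tfrac14(c_m\tr W_m)(c_l'\tr W_l').\]
This is a function of $m$ times a function of $l$. So in the basis $\Omega_{ml}/\|\Omega_{ml}\|$ the two restrictions become $S_1\otimes I$ and $I\otimes S_2$ for weighted shifts $S_1,S_2$. Hence $\clq$ is doubly commuting.

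If $\clq$ were a tensor product of subspaces, its image under $P_{\clf_2}\otimes P_{\clf_2'}$ would be one too. But that image is the line spanned by $\Omega_{22}$, a tensor of rank four.

It remains to normalize. Each kernel function $k_w$ spans a nonzero quotient module, so the kernel of a standard module has no zeros. The orthogonal complement of the submodule generated by $k_0$ is a quotient module orthogonal to $\C k_0$, so $k_0$ is cyclic. The map $f\mapsto\|k_0\|f/k_0$ therefore identifies each $\clh_i$ with a kernel module in which $K(\cdot,0)=1$ and the polynomials are dense.
\end{proof}

By Corollary \ref{scalar}, neither of these two standard modules is admissible.

\section{Submodules}

Sarkar \cite{S} showed that a submodule of $H^2(\D^n)$ with doubly commuting quotient is a sum of submodules generated by one-variable inner functions. Theorem \ref{main} gives a decomposition of this type under fewer commutation relations. For a submodule $\cls$ of $\clh\otimes\cle$ and $L\subseteq V$, put
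\[\cls_L=\{f\in\clh_L\otimes\cle: f\otimes\clh_{V\setminus L}\subseteq\cls\}.\]
In the Hardy module, $\cls_L$ consists of the functions in $\cls$ that depend only on the variables $z_i$, $i\in L$.

\begin{Theorem}
Let $\clh_1,\dots,\clh_n$ be admissible and let $G$ be chordal. If $\cls$ is a submodule of $\clh\otimes\cle$ and $\cls^\perp$ is $G$-commuting, then
\[\cls=\sum_L\cls_L\otimes\clh_{V\setminus L},\]
where $L$ runs over the maximal cliques. Each element of $\cls$ is a sum of mutually orthogonal vectors, one from each summand.

If $G$ is not chordal and the $\clh_i$ are kernel modules, then for some finite dimensional $\cle$ and some such $\cls$ the sum is not even dense in $\cls$.
\end{Theorem}

\begin{proof}
Factor $\cls^\perp$ by Theorem \ref{main}. Then
\[P_\cls=I-p_1\cdots p_r=\sum_{k=1}^r(I-p_k)p_1\cdots p_{k-1}\]
is a sum of mutually orthogonal projections. The range of the $k$th lies in $\ker p_k$. This is a $\clb_{V\setminus L_k}$-invariant subspace of $\cls$, so it lies in $\cls_L\otimes\clh_{V\setminus L}$ for any maximal clique $L\supseteq L_k$. Grouping the terms proves the first part.

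For the second part, take $\clq$ and $h$ from Proposition \ref{cycle} and put $\cls=\clq^\perp$. Then $h$ is orthogonal to every $\cls_L\otimes\clh_{V\setminus L}=\ker P^{V\setminus L}$, but not to $\cls$.
\end{proof}

For example, in $H^2(\D^3)$ the single relation $C_{z_1}^*C_{z_3}=C_{z_3}C_{z_1}^*$ forces $\cls$ to be the sum of two submodules, generated by its functions of $(z_1,z_2)$ and by its functions of $(z_2,z_3)$.

Two questions are left open here. The modules in Theorem \ref{counter} are not contractive, since $\|z/x\|>\|1/x\|$ in $\mathcal K$, and we do not know whether contractive examples exist. Also, while Theorem \ref{main} gives the exact hypothesis with vector coefficients, we have no intrinsic criterion for the scalar statement \eqref{tp} when two or more factors fail to be admissible.

\begin{thebibliography}{99}

\bibitem{BJP} S. Barik, S. Jain and S. Panja, \textit{Doubly commuting invariant and co-invariant subspaces}, arXiv:2610.18403.

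\bibitem{BS} M. Bhattacharjee and J. Sarkar, \textit{Operator positivity and analytic models of commuting tuples of operators}, arXiv:1502.00670.

\bibitem{BNS} T. Bhattacharyya, E. K. Narayanan and J. Sarkar, \textit{Analytic model of doubly commuting contractions}, Oper. Matrices 11 (2017).

\bibitem{BP} W. Brown and D. Poulin, \textit{Quantum Markov networks and commuting Hamiltonians}, arXiv:1206.0755.

\bibitem{CDS} A. Chattopadhyay, B. K. Das and J. Sarkar, \textit{Tensor product of quotient Hilbert modules}, J. Math. Anal. Appl. 424 (2015), 727--747.

\bibitem{DG} H. Dan and K. Guo, \textit{Dilation theory and analytic model theory for doubly commuting sequences of $C_{\cdot0}$-contractions}, arXiv:1907.05815.

\bibitem{DMR} K. R. Davidson, L. W. Marcoux and H. Radjavi, \textit{Transitive spaces of operators}, Integral Equations Operator Theory 61 (2008), 187--210.

\bibitem{Di} G. A. Dirac, \textit{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg 25 (1961), 71--76.

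\bibitem{Do} W. F. Donoghue, \textit{The lattice of invariant subspaces of a completely continuous quasi-nilpotent transformation}, Pacific J. Math. 7 (1957), 1031--1035.

\bibitem{INS} K. Izuchi, T. Nakazi and M. Seto, \textit{Backward shift invariant subspaces in the bidisc II}, J. Operator Theory 51 (2004), 361--376.

\bibitem{LZ} S. Lauritzen and P. Zwiernik, \textit{The Markov marginal problem for density operators}, arXiv:2605.19453.

\bibitem{LP} M. Leifer and D. Poulin, \textit{Quantum graphical models and belief propagation}, arXiv:0708.1337.

\bibitem{S} J. Sarkar, \textit{Jordan blocks of $H^2(\D^n)$}, J. Operator Theory 72 (2014), 371--385; arXiv:1303.1041.

\end{thebibliography}

\end{document}
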